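\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Sm}{\mathbb{S}^{m-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\argmax}{arg\,max}
\allowdisplaybreaks

\begin{document}
\title[Random Coefficients Multinomial Choice]{Nonparametric Estimation in Random Coefficients Multinomial Choice Models with Bounded and Discrete Covariates}
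\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies multinomial choice when utility is linear in $d$ characteristics and the joint law of the coefficients is unrestricted. Of these characteristics, $r$ are dummy variables, the constant included, and the others may be bounded. What can be learned depends on how $r$ compares with the number $J$ of inside goods. If $J\le r$, as in binary choice, bounded covariates do not identify the density of the coefficients, and even when its tails are known no estimator converges faster than logarithmically. If $J>r$, the law is identified, without any condition on its tails or moments, on an explicit set of types; in nested designs no larger open set is possible. A sign restriction is needed when $J=r+1$, and none when $J\ge r+2$. A closed form estimator, which does not use the density of the covariates, recovers a density of smoothness $s$ at the rate $N^{-s/(2s+2d-1+r)}$. This rate is minimax optimal for $r<J<d$, and optimal up to a logarithmic factor for every larger $J$.
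\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose an agent selects one of $J+1$ alternatives according to
\begin{equation}\label{emod}
Y=\argmax_{0\le j\le J}X_j'\beta ,
\end{equation}
with ties broken in a fixed order. The characteristics $X_j=(W_j',Z_j')'$ consist of $r\ge0$ dummy variables $W_j\in\{0,1\}^r$ and $m\ge2$ continuous variables $Z_j\in\R^m$, one of which is typically a price. Put $d=r+m$. Only differences between alternatives matter, so we set $Z_0=0$. The scale of $\beta$ does not matter either, so we take the agent's \emph{type} $\beta$ to be a random element of the unit sphere $\Sd$, with law $\mu$. We call $X=(X_0,\dots,X_J)$ the \emph{menu}. The data are $N$ independent copies of $(Y,X)$, and the following is maintained throughout.

\begin{ass}\label{ass1}
$\beta$ and $X$ are independent. The menu has a density $f_X(w,z)$ with respect to the product of counting measure in $w=(w_0,\dots,w_J)$ and Lebesgue measure in $z=(z_1,\dots,z_J)$.
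\end{ass}

The coefficients on the dummies play the role of additive shocks. If the only dummy is the constant that separates the inside goods $1,\dots,J$ from the outside good $0$, then \eqref{emod} is the pure characteristics model of Berry and Pakes (2007), and for $J=1$ it is the binary choice model. Dummies for brands or market segments give shocks that are common to the products in a nest. Giving every product its own shock corresponds to $r=J$. In each case shocks and slopes may depend on one another in any way.

The object of interest is $\mu$, or its density $f_\beta$ with respect to the surface measure $\sigma$. For binary choice, Ichimura and Thompson (1998) prove identification, and Gautier and Kitamura (2013) construct a closed form estimator with the rate $N^{-s/(2s+2d-1)}$. Gautier and Le Pennec (2018) add lower bounds and adaptation. These results need the non-constant covariates to be supported on the whole space, and the rate just quoted needs tails at least as heavy as Cauchy tails. They also confine $\beta$ to a hemisphere. For multinomial choice, Berry and Haile (2009) and Fox (2021) obtain identification from regressors with large support. Dunker, Hoderlein and Kaido (2022) treat the pure characteristics model by Radon inversion, with all characteristics continuously distributed.

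The characteristics found in applications are bounded, and many are discrete. Existing results for such covariates restrict the heterogeneity instead. Fox, Kim, Ryan and Bajari (2012) assume logit shocks, and Kashaev (2018) a normally distributed coefficient. Allen and Rehbeck (2020) identify the moments of slopes that are independent of the shocks, under a condition that excludes the pure characteristics model. Masten (2018) and Gaillac and Gautier (2021) use moment determinacy or quasi-analyticity. A binary regressor leads to partial identification even in the linear model (Hermann and Holzmann, 2021).

This paper shows that neither large support nor restrictions of this kind are needed once products outnumber dummies. For bounded covariates the results are as follows.

\begin{center}
\begin{tabular}{l|l|l}
 & identification of $\mu$ & rate for $f_\beta$\\ \hline
$J\le r$ & fails, even if a sign is known & at best $(\log N)^{-s}$\\
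$J=r+1$ & holds if a sign is known, fails otherwise & $N^{-s/(2s+2d-1+r)}$\\
$J\ge r+2$ & holds with no restriction on $\mu$ & $N^{-s/(2s+2d-1+r)}$
\end{tabular}
\end{center}

\noindent The negative statements hold on every open set of types. The positive ones hold on the set of \emph{pivotal} types defined in Section \ref{sec:ident}. Some such qualification is unavoidable, because bounded covariates say little about an agent who would never buy anything. In nested designs we show that the pivotal types form the largest open set on which identification is possible. The polynomial rate is minimax optimal when $r<J<d$, and further products can improve it by at most a logarithmic factor. Each dummy with a random coefficient therefore adds one to the denominator of the exponent of Gautier and Kitamura. To the best of our knowledge, minimax rates for $f_\beta$ in this model with $J\ge2$ were not previously known.

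The positive results rest on a simple observation. Differentiating a choice probability in $r$ prices isolates the agents who are indifferent among $r+1$ alternatives. For them, the coefficients on the dummies are known linear functions of the other coefficients. Whether they prefer one further product is then a binary choice problem \emph{without an intercept}. That problem is invariant to the scale of its covariate, so an arbitrarily small ball of covariate values is as informative about $\mu$ as the whole space. The matching lower bound takes more work. A product with a very small market share locates its buyers very precisely, and the information carried by such products has to be controlled.

Several ingredients have precedents. Eliminating $r$ individual effects with more than $r$ equations is familiar from linear panels (Chamberlain, 1992; Arellano and Bonhomme, 2012; Botosaru and Powell, 2026), where the indices themselves are observed. Anderson, de Palma and Thisse (1989) recover a density of types from price derivatives of demand when there are as many products as dimensions of heterogeneity. Our order condition, by contrast, does not involve the number of continuous characteristics. For $r=0$, Gul and Pesendorfer (2006) prove uniqueness from choices on all finite menus, and Ge, Halpern, Kehne and Vorobeychik (2026) prove it from two comparisons per agent with unrestricted directions. The case $r=0$ of our identification result is thus essentially known. The negative results adapt the principle from tomography that a frequency is visible only if it is normal to a surface over which one integrates (Quinto, 1993).

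Section \ref{sec:guide} describes the estimator. Section \ref{sec:ident} treats identification, and Section \ref{sec:est} gives upper and lower bounds on rates. Section \ref{sec:disc} discusses repeated binary choices, confidence intervals and other extensions, and Section \ref{sec:concl} concludes. The Appendix contains a toy model and the remaining proofs.

\section{A Short Guide to Implementation}\label{sec:guide}

Let $H^+=\{b\in\Sd:b_d>0\}$. Set $\Theta=H^+$ if the last coefficient is known to be positive, as when the last characteristic is minus the price, and $\Theta=\Sd$ otherwise. The \emph{cell} $C_j(x)\subset\Sd$ is the set of types who choose $j$ from the menu $x$. Given the sample $(y^{(i)},x^{(i)})$, $i=1,\dots,N$, put
\[
C_{ij}=C_j(x^{(i)})\cap\Theta,\qquad \mathbf y_{ij}=\I\{y^{(i)}=j\},\qquad G_{ij,i'j'}=\sigma(C_{ij}\cap C_{i'j'}).
\]
Solve one linear system to get the preliminary estimate
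\begin{equation}\label{eprelim}
\tilde f=\sum_{i,j}\alpha_{ij}\I_{C_{ij}},\qquad \alpha=(\mathrm{Id}+G)^{-1}\mathbf y .
\end{equation}
Next choose a smooth function $\chi\ge0$ that equals one on the set $K$ where the density is wanted and is supported in $\Theta$ on pivotal types. Let $P_T$ be the orthogonal projection on the spherical harmonics of degree at most $T$. The estimator is
\begin{equation}\label{emain}
\hat f_\beta=\max\big(P_{T_N}(\chi\tilde f),\,0\big).
\end{equation}
The kernel of $P_T$ is an explicit sum of Gegenbauer polynomials. The entries of $G$ are, up to the factor $\sigma(\Sd)$, Gaussian orthant probabilities. The only smoothing parameter is $T_N$. There is no estimate of $f_X$ and no trimming.

\section{Identification Analysis}\label{sec:ident}

We take up two questions.
\begin{enumerate}
\item[(Q1)] On which set of types is $\mu$ identified?
\item[(Q2)] How many alternatives does this require?
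\end{enumerate}

\begin{notation}
Write $b=(b_W',b_Z')'\in\R^r\times\R^m$. Let $\cX$ be the support of $X$, and $S(x,b)$ the set of alternatives that maximize $x_j'b$. A menu $x=(w,z)$ is \emph{interior} if $f_X(w,\cdot)$ is bounded away from zero near $z$. A nonempty set $S$ of alternatives is \emph{spanning} if the points $w_j$, $j\in S$, affinely span $\R^r$. The norms of $\mathrm L^2(\Sd)$ and of the Sobolev space $\mathrm H^s(\Sd)$ are $\|\cdot\|_2$ and $\|\cdot\|_{2,s}$. The letters $c$ and $C$ denote positive constants that may change from line to line.
\end{notation}

\begin{defn}\label{dpiv}
A type $b$ is \emph{marginal} if $S(x,b)$ is spanning for some $x\in\cX$. It is \emph{pivotal} if, for some interior menu $x$, the set $S(x,b)$ is spanning, has $r+2$ elements, and the points $x_j$, $j\in S(x,b)$, are affinely dependent. The sets of marginal and of pivotal types are denoted by $\cM$ and $\cB$.
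\end{defn}

Both sets depend only on the law of $X$, and $\cB\subset\cM$. The set $\cB$ is open, as shown in Section \ref{sec:pinv}. The simplest source of affine dependence is a pair of products that can have the same characteristics.

\begin{exa}[Nested designs]\label{exnest}
Divide the inside goods into $r\ge1$ nonempty nests. Let $W_j$ indicate the nest $g(j)$ of product $j$, with $W_0=0$. Suppose that $f_X$ is bounded, vanishes outside $\prod_j\mathcal Z_{g(j)}$ and is locally bounded away from zero on it, where each $\mathcal Z_g\subset\R^m$ is bounded, open and convex. Then $J>r$ means that some nest has two products, and in that case
\begin{equation}\label{enest}
\cB=\{b:\text{ for every nest $g$ there is $z\in\mathcal Z_g$ with } b_g+z'b_Z=0\}.
\end{equation}
Indeed, a spanning set contains the outside good and a product from every nest, which gives one inclusion. For the other, place one product of each nest at a point $z$ as in \eqref{enest}, place a second product of one nest at the same point, and make all remaining products slightly worse. Replacing each $\mathcal Z_g$ by its closure gives $\cM$, so $\cM$ is the closure of $\cB$. When the constant is the only dummy, the pivotal agents are just those whose decision to buy is affected by the covariates.
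\end{exa}

Our first theorem writes every smooth test function on $\cB$ as the conditional mean of a function of the data.

\begin{thm}[Inversion formula]\label{tinv}
Let $J>r$ and let $K\subset\cB$ be compact. For every smooth $\varphi$ supported in $K$ there is a bounded function $\psi$ such that, for every $b\in\Sd$,
\begin{equation}\label{einv}
\E[\psi(X,Y)\mid\beta=b]=
\begin{cases}
\varphi(b)&\text{if }J\ge r+2,\\
\varphi(b)+(-1)^{r+1}\varphi(-b)&\text{if }J=r+1.
\end{cases}
\end{equation}
Moreover, with $C$ depending only on $K$ and the law of $X$,
\begin{equation}\label{enorm}
\E\sum_{j=0}^J\psi(X,j)^2\le C\|\varphi\|_{2,(d+r)/2}^2 .
\end{equation}
\end{thm}

Integrating \eqref{einv} with respect to $\mu$ gives the following.

\begin{cor}\label{cident}
If $J\ge r+2$, the restriction of $\mu$ to $\cB$ is identified among all probability measures on $\Sd$. If $J=r+1$, it is identified among all probability measures on a given open hemisphere.
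\end{cor}

The corollary allows atoms, singular components and arbitrary tails. It also allows unbounded covariates, but makes no use of them. The converse statements concern bounded designs.

\begin{ass}\label{assb}
$f_X$ is bounded and $\cX$ is compact.
\end{ass}

Call a smooth function $g\not\equiv0$ on $\Sd$ \emph{invisible} if $\int_{C_j(x)}g\,d\sigma=0$ for all $j$ and almost all $x\in\cX$. Summing over $j$ shows that $g$ integrates to zero. If $f_\beta$ is bounded away from zero on $\{g\ne0\}$, then for small $\epsilon$ the function $f_\beta+\epsilon g$ is a density that generates the same data as $f_\beta$.

\begin{thm}[Failure of identification]\label{tnon}
Let Assumption \ref{assb} hold.
\begin{enumerate}[\textup{(}i\textup{)}]
\item If $J\le r$, there is an invisible function that is zero outside $H^+$ and does not vanish identically on any nonempty open subset of $H^+$.
\item If $J=r+1$, there is an invisible function that does not vanish identically on any nonempty open subset of $\Sd$.
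\item For any $J$, each nonempty open set disjoint from $\cM$ contains the support of an invisible function.
\end{enumerate}
\end{thm}

Parts (i) and (ii) answer (Q2): neither threshold in Corollary \ref{cident} can be lowered. Part (iii) and the corollary together answer (Q1) for nested designs. Note also that $\cM$ is empty when $J<r$. This covers binary choice with a constant and one further dummy, for which even a known compact support does not restore identification.

\section{Nonparametric Estimation of $f_\beta$}\label{sec:est}

\subsection{Derivation of the estimator}

By Theorem \ref{tinv}, a sample mean of $\psi(X,Y)$ is unbiased for $\int\varphi f_\beta\,d\sigma$. However, $\psi$ contains the factor $1/f_X$, and $f_X$ is an unknown function of $mJ$ continuous variables. We avoid estimating it by choosing weights that reproduce $\varphi$ as well as possible in the sample. For $\omega=(\omega_{ij})$ define
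\[
e(\omega)=\sum_{i,j}\omega_{ij}\I_{C_{ij}}-\varphi,\qquad \mathcal Q(\omega)=|\omega|^2+\|e(\omega)\|_2^2 .
\]
The minimizer of $\mathcal Q$ is $\hat\omega=(\mathrm{Id}+G)^{-1}\big(\int_{C_{ij}}\varphi\,d\sigma\big)_{i,j}$, and therefore
\begin{equation}\label{edual}
\hat\omega'\mathbf y=\int\varphi\tilde f\,d\sigma .
\end{equation}
So the single function $\tilde f$ in \eqref{eprelim} serves for all $\varphi$. This is minimax linear estimation in the sense of Donoho (1994). Its link with ridge regression, and the comparison with infeasible weights used below, follow Hirshberg, Maleki and Zubizarreta (2019) and Hirshberg and Wager (2021).

\begin{prop}\label{pridge}
Let $f_\beta$ and $\varphi$ be square integrable and vanish outside $\Theta$. If $\E[\psi(X,Y)\mid\beta=b]=\varphi(b)$ for $b\in\Theta$, then
\[
\E\Big(\int\varphi(\tilde f-f_\beta)\,d\sigma\Big)^2\le\frac{(1+\sigma(\Sd))\max(1,\|f_\beta\|_2^2)}{N}\;\E\sum_{j=0}^J\psi(X,j)^2 .
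\]
\end{prop}

\begin{proof}
Given the menus, \eqref{edual} has bias $\int e(\hat\omega)f_\beta\,d\sigma$. It is a sum of independent terms, and its variance is at most $|\hat\omega|^2$. Its conditional mean squared error is thus at most $\max(1,\|f_\beta\|_2^2)\mathcal Q(\hat\omega)$. Now $\mathcal Q(\hat\omega)\le\mathcal Q(\omega^\circ)$ for $\omega^\circ_{ij}=\psi(x^{(i)},j)/N$. Put $v=\E\sum_j\psi(X,j)^2$, so that $\E|\omega^\circ|^2=v/N$. For each $b\in\Theta$, the sum $\sum_{i,j}\omega_{ij}^\circ\I_{C_{ij}}(b)$ is an average of $N$ independent variables with mean $\varphi(b)$ and second moment at most $v$. Hence $\E\|e(\omega^\circ)\|_2^2\le\sigma(\Sd)v/N$.
\end{proof}

\subsection{Rate of convergence}

Fix a compact set $K\subset\Theta$ with nonempty interior, and a smooth $\chi\ge0$ that equals one on $K$ and is supported in $\Theta$. For $s>0$, let $\cF(s,L)$ be the set of probability densities $f$ on $\Theta$ with
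\[
\|f\|_2\le L,\qquad\|\chi f\|_{2,s}\le L .
\]
Smoothness is thus required only near $K$.

\begin{thm}[Upper bound]\label{tup}
Suppose that $J\ge r+2$, or that $J=r+1$ and $\Theta=H^+$. Let $\chi$ be supported in $\cB$, and take $T_N\asymp N^{1/(2s+2d-1+r)}$. Then the estimator \eqref{emain} satisfies
\[
\sup_{f_\beta\in\cF(s,L)}\E\int_K(\hat f_\beta-f_\beta)^2d\sigma\le CN^{-2s/(2s+2d-1+r)} .
\]
\end{thm}

\begin{proof}
Take a real orthonormal basis $(Y_l)$ of the range of $P_T$. It has at most $CT^{d-1}$ elements, and $\|\chi Y_l\|^2_{2,(d+r)/2}\le CT^{d+r}$. For $\varphi=\chi Y_l$, the right side of \eqref{einv} equals $\varphi$ on $\Theta$. Theorem \ref{tinv} and Proposition \ref{pridge} therefore give
\begin{align*}
\E\|P_T(\chi\tilde f)-\chi f_\beta\|_2^2
&=\|P_T(\chi f_\beta)-\chi f_\beta\|_2^2+\sum_l\E\Big(\int\chi Y_l(\tilde f-f_\beta)\,d\sigma\Big)^2\\
&\le CT^{-2s}+CT^{2d-1+r}/N .
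\end{align*}
Taking the positive part does not increase the error.
\end{proof}

\subsection{Lower bounds}

Let $L$ be large enough that the uniform density $f_0$ on $\Theta$ belongs to $\cF(s,L/2)$. Define the minimax risk
\[
\mathcal R_N=\inf_{\hat f}\sup_{f_\beta}\E\int_K(\hat f-f_\beta)^2d\sigma ,
\]
where the estimator may depend on $f_X$ and the supremum is over those $f_\beta\in\cF(s,L)$ that equal $f_0$ outside $K$. The bounds below thus apply even to an econometrician who knows the design and the tails of the coefficients.

\begin{thm}[Optimality]\label{tlow}
Under Assumption \ref{assb}, for every $J\ge1$ and all large $N$,
\[
\mathcal R_N\ge c\,(N\lambda_N)^{-2s/(2s+2d-1+r)} .
\]
Here $\lambda_N=1$ if $J<d$, or if no $m+1$ alternatives ever share the same vector of dummies. Otherwise $\lambda_N=\log N$.
\end{thm}

The next theorem shows that polynomial rates are lost when the order condition fails. Part (ii) shows that, with the minimal number of products, the affine dependence in Definition \ref{dpiv} is needed as well.

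\begin{thm}[Logarithmic rates]\label{tlog}
Let Assumption \ref{assb} hold, and suppose that either
\begin{enumerate}[\textup{(}i\textup{)}]
\item $J\le r$; or
\item $J=r+1$, $m\ge3$, $W$ is nonrandom, $\cX$ is convex, and $K$ has an interior point $b$ that is not indifferent among all alternatives at any menu in $\cX$ whose points $x_0,\dots,x_J$ are affinely dependent.
\end{enumerate}
Then $\mathcal R_N\ge c\,(\log N)^{-2s}$ for all large $N$.
\end{thm}

Consider Example \ref{exnest} with the constant as the only dummy and a price coefficient of known sign. With one product, the root mean squared error is at least of order $(\log N)^{-s}$. With two products, its minimax order on compact sets of pivotal types is exactly $N^{-s/(2s+2d)}$, whatever the number of continuous characteristics.

\section{Discussion}\label{sec:disc}

\subsection{Repeated Binary Choices}

Suppose each agent makes $J$ binary decisions $Y_t=\I\{X_t'\beta\ge0\}$ with the same $\beta$, where $X_t=(1,Z_t')'$ and the $Z_t$ are distributed as in Example \ref{exnest} with $r=1$. Up to ties, the event $Y_1=\dots=Y_J=0$ is the event that the outside good is chosen in \eqref{emod}. The proof of Theorem \ref{tinv} uses the cell of only one of the tied alternatives, which may be selected freely, and here the outside good is always among them. Corollary \ref{cident} and Theorem \ref{tup} therefore apply, with only the cells $C_{i0}$ kept in \eqref{eprelim}. In the model of Gautier and Kitamura (2013), two decisions per agent thus give the rate $N^{-s/(2s+2d)}$ on the pivotal types with bounded covariates. A third decision removes the hemisphere assumption.

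\subsection{Confidence Intervals}

Given the menus, \eqref{edual} is a sum of independent terms, the $i$th of which is bounded in absolute value by $\max_j|\hat\omega_{ij}|$. If $\|f_\beta\|_2\le L$, Hoeffding's inequality shows that
\[
\hat\omega'\mathbf y\pm\Big(L\|e(\hat\omega)\|_2+|\hat\omega|\sqrt{2\log(2/a)}\Big)
\]
covers $\int\varphi f_\beta\,d\sigma$ with probability at least $1-a$. This holds for every $N$, whether or not the model is identified. Under the order condition of Theorem \ref{tup}, and for smooth $\varphi$ supported in a fixed compact subset of $\cB\cap\Theta$, the proof of Proposition \ref{pridge} bounds the expected length by $C\|\varphi\|_{2,(d+r)/2}N^{-1/2}$.

\subsection{Other Discrete Covariates and Endogeneity}

The restriction of $W_j$ to $\{0,1\}^r$ is used only for Theorem \ref{tlow}. All the other theorems hold, with the same proofs, when $W_j$ takes values in any finite subset of $\R^r$.

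Corollary \ref{cident} uses only the functions $x\mapsto\mu(C_j(x))$ near the menus in Definition \ref{dpiv}. It therefore remains valid with endogenous characteristics whenever these functions are identified there by other means, such as a control variable.

\section{Conclusion}\label{sec:concl}

The large support conditions in the literature on random coefficients discrete choice reflect the fact that its leading models have as many additive shocks as inside goods. With one more product and overlapping characteristics, bounded and discrete covariates identify the distribution of tastes among pivotal agents and allow its estimation at a polynomial rate, whose exponent we have determined. We have not settled whether the logarithm in Theorem \ref{tlow} is needed when many products share the same dummies. A data-driven choice of $T_N$, and identification for marginal types that are not pivotal in general designs, are also left open.

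\appendix
\section{Supplemental Appendix}

\subsection{A Toy Model}

Let the outside good have utility zero and let two products have utilities $\gamma+\bar z_j'\eta-p_j$, where $(\gamma,\eta)$ has a smooth, rapidly decreasing Lebesgue density $f$. Then
\[
\frac{\partial}{\partial p_1}\mathbb P(Y=0\mid X=x)=\int f(p_1-\bar z_1'\eta,\eta)\,\I\{(\bar z_2-\bar z_1)'\eta<p_2-p_1\}\,d\eta .
\]
Hold product 1 fixed and let product 2 range over a small ball around it. The indicator then ranges over \emph{all} half-spaces in $\eta$. By the Cram\'er--Wold theorem, $f$ is identified on the hyperplane $\gamma+\bar z_1'\eta=p_1$. Without product 2, only the integral of $f$ over that hyperplane would be observed.

\subsection{Proof of Theorem \ref{tinv}}\label{sec:pinv}

We use the hemispherical transform $\cH F(e)=\int_{\Sm}\I\{e'v\ge0\}F(v)\,d\sigma(v)$. It multiplies spherical harmonics of odd degree $n$ by a nonzero number whose absolute value is of exact order $n^{-m/2}$ (Rubin, 1999; Gautier and Kitamura, 2013, Supplemental Appendix). In particular, it is invertible on odd smooth functions.

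\smallskip
\emph{Step 1: coordinates.} By a finite smooth partition of unity, it suffices to treat $\varphi$ supported in a small neighborhood $V$ of a given $b^*\in\cB$. Let $x^*=(w,z^*)$ be a menu as in Definition \ref{dpiv}. Relabel the alternatives so that $S(x^*,b^*)=\{0,\dots,r+1\}$ and $\{0,\dots,r\}$ is spanning. Any of the tied alternatives can be given the label $0$. Subtract $x_0$ from every $x_j$, which is a linear change of $z$ with unit Jacobian. Now $w_1,\dots,w_r$ is a basis of $\R^r$. Write $w_{r+1}=\sum_{i=1}^rc_iw_i$ and put $u=z_{r+1}-\sum_{i=1}^rc_iz_i$. Then
\begin{equation}\label{eu}
x_{r+1}'b=\sum_{i=1}^rc_i\,x_i'b+u'b_Z ,
\end{equation}
and affine dependence means that $u=0$ at $x^*$.

We have $b^*_Z\neq0$, since otherwise the ties would force $b_W^*=0$ too. After a rotation of $\R^m$ we may assume that the closure of $V$ lies in $H^+$. A bar over a vector means that its last coordinate is deleted. For $1\le i\le r$ write $z_i=(\bar z_i',-p_i)'$. If $b_d\ne0$, then
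\[
x_i'b=b_d\,(t_i(b)-p_i),\qquad t_i(b)=\bar x_i'\bar b/b_d .
\]
For $b$ near $b^*$, modify $x^*$ by setting $p=t(b)$ and keeping $u=0$. This menu satisfies Definition \ref{dpiv} for $b$, so $\cB$ is open.

\smallskip
\emph{Step 2: construction.} Given $z_1,\dots,z_r$ and $e\in\Sm$, there is a unique $b(e)\in\Sd$ such that $b(e)_Z$ is a positive multiple of $e$ and $x_i'b(e)=0$ for $1\le i\le r$. It depends smoothly on all these variables and is odd in $e$. Define
\[
\Phi(z_1,\dots,z_r,e)=\varphi(b(e))-\varphi(-b(e)).
\]
Take a smooth $\rho$ with compact support in $(0,\delta)$ and $\int\rho(t)t^{m-1}dt=1$, and set
\[
\Psi(z_1,\dots,z_{r+1})=\rho(|u|)\,(\cH^{-1}\Phi)(z_1,\dots,z_r,-u/|u|),
\]
where $\cH^{-1}$ acts on the last argument. Polar coordinates give, for every $e\in\Sm$,
\begin{equation}\label{ehem}
\int\Psi\,\I\{u'e<0\}\,dz_{r+1}=\Phi(z_1,\dots,z_r,e).
\end{equation}
Let $\pi$ be a smooth probability density in the variables $(\bar z_1,\dots,\bar z_r,z_{r+2},\dots,z_J)$, supported near their values at $x^*$. Put
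\[
\psi^\circ(z)=(-1)^r\,\pi\,\partial_{p_1}\cdots\partial_{p_r}\Psi ,
\]
with derivatives taken at fixed $z_{r+1}$. The function $\Phi(z_1,\dots,z_r,\cdot)$ vanishes identically unless $p=t(b)$ for some $b\in V$. Hence, if $V$, $\delta$ and the support of $\pi$ are small, $\psi^\circ$ is supported in a neighborhood of $z^*$ on which $f_X(w,\cdot)\ge c$. We can also ensure that
\begin{equation}\label{erest}
x_j'b<0\quad\text{for all }j\ge r+2\text{ and }b\in V,\text{ on the support of }\pi .
\end{equation}
Define $\psi(x,0)=\psi^\circ(z)/f_X(x)$ for menus with dummies $w$ and $z$ in that neighborhood. Set $\psi(x,j)=0$ in all other cases. Then $\psi$ is bounded, and
\begin{equation}\label{econd}
\E[\psi(X,Y)\mid\beta=b]=\int\psi^\circ(z)\,\I\{b\in C_0(w,z)\}\,dz .
\end{equation}

\smallskip
\emph{Step 3: the identity.} If $r\ge1$ and $b_d=0$, the choice does not depend on $p$. Then \eqref{econd} is zero, and so is $\varphi(\pm b)$. In all other cases $b_Z\neq0$, so ties occur only on a null set of $z$, and the indicator in \eqref{econd} may be replaced by $\prod_{j=1}^J\I\{x_j'b<0\}$. For $i\le r$, the inequality $x_i'b<0$ means $p_i>t_i(b)$ if $b_d>0$, and $p_i<t_i(b)$ if $b_d<0$. Integrate over $p$ first, and then use \eqref{eu} and \eqref{ehem} with $e=b_Z/|b_Z|$:
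\begin{align*}
\iint(-1)^r\partial_{p_1}\cdots\partial_{p_r}\Psi\prod_{i=1}^{r+1}\I\{x_i'b<0\}\,dp\,dz_{r+1}
&=\operatorname{sign}(b_d)^r\int\big[\Psi\,\I\{u'b_Z<0\}\big]_{p=t(b)}\,dz_{r+1}\\
&=\operatorname{sign}(b_d)^r\big(\varphi(b)-\varphi(-b)\big)\\
&=\varphi(b)+(-1)^{r+1}\varphi(-b).
\end{align*}
For $r=0$ there is no integral over $p$ and the sign factor is one. This proves \eqref{einv} when $J=r+1$. When $J\ge r+2$, the result is multiplied by $\prod_{j\ge r+2}\I\{x_j'b<0\}$ before being integrated against $\pi$. By \eqref{erest} this factor is one on $V$ and zero on $-V$, which leaves $\varphi(b)$.

\smallskip
\emph{Step 4: the norm.} Fix $\bar z_1,\dots,\bar z_r$ as in the support of $\pi$. The map $(p,e)\mapsto b(e)$ is a diffeomorphism of $\R^r\times\{e\in\Sm:e_m>0\}$ onto $H^+$, and it depends smoothly on these parameters. Since $r+m/2=(d+r)/2$, it follows that, uniformly in them,
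\[
\|\Phi\|_{\mathrm H^{r+m/2}(\R^r\times\Sm)}\le C\|\varphi\|_{2,(d+r)/2}.
\]
Taking the Fourier transform in $p$ and expanding in harmonics in $e$ gives
\[
\|\cH^{-1}\Phi\|_{\mathrm H^r(\R^r\times\Sm)}\le C\|\Phi\|_{\mathrm H^{r+m/2}(\R^r\times\Sm)} .
\]
Because $\rho$ is supported away from zero and $u$ is affine in $(p,z_{r+1})$, the $\mathrm H^r$ norm of $\Psi$ in $(p,z_{r+1})$ obeys the same bound. So $\int(\psi^\circ)^2dz\le C\|\varphi\|^2_{2,(d+r)/2}$. As $f_X\ge c$ on the support of $\psi^\circ$, this yields \eqref{enorm}. \qed

\subsection{Tools for the Negative Results}

From now on Assumption \ref{assb} holds and $k=d-1$. We identify $H^+$ with $\R^k$ through
\[
\theta=\bar b/b_d=(\gamma',\eta')'\in\R^r\times\R^{m-1}.
\]
Utilities are proportional to $x_j'(\theta',1)'$, so cells become polyhedra. Also $d\sigma=(1+|\theta|^2)^{-d/2}d\theta$. Adding a function $g$ on $\R^k$ to a density on the sphere will mean adding $(1+|\theta|^2)^{d/2}g(\theta)$. For functions supported in a fixed compact set, the Sobolev norms in the two descriptions are equivalent. Changing the sign of the last coordinate of $\beta$ and of every $X_j$ leaves the model unchanged, so points with $b_d<0$ need no separate treatment. Lebesgue measure of a set is written $|\cdot|$.

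Call a set of alternatives \emph{rich} if it is spanning and has at least $r+2$ elements. A set containing a rich set is rich. The next lemma finds frequencies that only rich sets can detect.

\begin{lem}\label{lblind}
There are a closed ball $D\subset\R^k\setminus\{0\}$, with center $\xi^*$, and constants $c_1,c_2>0$ with the following property. For every $x\in\cX$ and every nonempty set $S$ that is not rich, there is a unit vector $v_S$ that is orthogonal to $\bar x_i-\bar x_j$ for all $i,j\in S$ and satisfies $c_1\le v_S'\xi\le c_2$ for all $\xi\in D$.
\end{lem}

\begin{proof}
Let $L_S$ be the span of these differences, and write $\xi^*=(\xi_1,\xi_2)\in\R^r\times\R^{m-1}$. Only finitely many proper subspaces of $\R^r$ are spanned by differences of points of $\{0,1\}^r$. Choose $\xi_1$ outside all of them. Then $\operatorname{dist}(\xi^*,L_S)\ge c$ whenever $S$ is not spanning.

If $S$ is spanning but not rich, it has $r+1$ elements. Then $L_S=\{(\zeta,\Gamma\zeta):\zeta\in\R^r\}$ for a matrix $\Gamma$ whose norm is at most some $C_0$, uniformly over $\cX$. Any $\xi_2$ with $|\xi_2|>C_0(|\xi_1|+1)+1$ gives $\operatorname{dist}(\xi^*,L_S)\ge1$.

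Let $v_S$ be the normalized projection of $\xi^*$ on $L_S^\perp$, so that $v_S'\xi^*=\operatorname{dist}(\xi^*,L_S)$. Take the radius of $D$ to be $\min(c,1)/2$.
\end{proof}

Comparisons among the alternatives in $S$ do not change when $\theta$ moves along $v_S$.

For the lower bounds, fix a cube $Q$ with side $\delta$ and center $\theta_0$ such that the concentric cube $2Q$ of twice the side lies in $K$. Let $\kappa$ be smooth, symmetric about $\theta_0$, equal to one on $Q$ and supported in $2Q$. For large $\ell$ put
\[
\Lambda=\ell D\cap(2\pi/\delta)\mathbb Z^k,\qquad g_\xi(\theta)=\kappa(\theta)\sin\big(\xi'(\theta-\theta_0)\big),\quad\xi\in\Lambda .
\]
The set $\Lambda$ has $M\asymp\ell^k$ elements, and each $g_\xi$ integrates to zero. Since $D$ and $-D$ are disjoint, the $g_\xi$ are orthogonal on $Q$, with squared norm $\delta^k/2$. Let $\mu_0$ be the uniform law on $\Theta$, and define, with $0/0=0$,
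\[
\mathcal I(g)=\E\sum_{j=0}^J\frac{\big(\int_{C_j(X)}g\,d\theta\big)^2}{\mu_0(C_j(X))}.
\]
This is the $\chi^2$ divergence between the laws of $(Y,X)$ under $f_0+g$ and under $f_0$. Its denominators can be arbitrarily small.

\begin{lem}[Information bound]\label{linfo}
$\sum_{\xi\in\Lambda}\mathcal I(g_\xi)\le C\ell^{-(r+1)}\log\ell$. The logarithm can be omitted in the cases where $\lambda_N=1$ in Theorem \ref{tlow}.
\end{lem}

\begin{proof}
Fix $j$ and the dummies $w$, and put $h=1/(c_2\ell)$. Let $A_i(\theta)=(x_j-x_i)'(\theta',1)'$ be the advantage of $j$ over $i$. For almost every menu, the cell of $j$ in $\R^k$ agrees up to a null set with
\[
\mathcal C=\{\theta:A_i(\theta)\ge0\text{ for all }i\}.
\]

\emph{Step 1: only near ties among rich sets contribute.} Fix the menu. For a set $S\ni j$ that is not rich, let $\Delta_SF(\theta)=F(\theta+hv_S)-F(\theta)$. Let $\Delta=\prod_S\Delta_S^{r+1}$, where the product is over all such sets. By Lemma \ref{lblind}, $hv_S'\xi\in[c_1/c_2,1]$ for $\xi\in\ell D$. The Fourier multiplier of $\Delta$ is therefore bounded away from zero on $\ell D$. Bessel's inequality, applied on finitely many cubes of side $\delta$, gives
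\begin{equation}\label{ebessel}
\sum_{\xi\in\Lambda}\Big(\int_{\mathcal C}g_\xi\,d\theta\Big)^2\le\sum_{\xi\in\Lambda}\big|\widehat{\kappa\I_{\mathcal C}}(\xi)\big|^2\le C\int\big(\Delta(\kappa\I_{\mathcal C})\big)^2d\theta .
\end{equation}
The value $\Delta F(\theta)$ is a signed sum of a bounded number of terms $F(\theta+h\tau)$. The vectors $\tau$ do not depend on $\theta$ and have length at most a constant $C_1$. So $\Delta(\kappa\I_{\mathcal C})(\theta)$ is bounded, and it vanishes unless some $\theta+h\tau$ lies in $\mathcal C\cap2Q$.

Let $S(\theta)$ be the set of $i$ for which $A_i$ has a zero in the closed ball of radius $C_1h$ about $\theta$. It contains $j$. Suppose $S=S(\theta)$ is not rich. On that ball, $\I_{\mathcal C}$ equals either $0$ or $\prod_{i\in S}\I\{A_i\ge0\}$, and both functions are invariant along $v_S$. The factor $\Delta_S^{r+1}$ then acts on $\kappa$ alone, and $|\Delta(\kappa\I_{\mathcal C})(\theta)|\le Ch^{r+1}$. Suppose instead that $S(\theta)$ is rich. Then, for a suitable constant $C_2$, any point $\theta+h\tau$ of $\mathcal C\cap2Q$ belongs to
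\[
E=\big\{\vartheta\in\mathcal C\cap2Q:\ \{i:A_i(\vartheta)<C_2h\}\text{ is rich}\big\}.
\]
Hence \eqref{ebessel} is at most $Ch^{2r+2}|\mathcal C\cap2Q|+C|E|$. Since $\mu_0(C_j(x))\ge c|\mathcal C\cap2Q|$, the first term contributes $O(h^{2r+2})$ to the sum in the lemma. It remains to bound the expectation of $|E|/\mu_0(C_j(X))$.

\smallskip
\emph{Step 2: the dummies.} Write $u_i=z_j-z_i=(\bar u_i',t_i)'$ for $i\neq j$, so that
\[
A_i(\theta)=(w_j-w_i)'\gamma+\bar u_i'\eta+t_i .
\]
By Assumption \ref{assb}, the expectation is at most a constant times a Lebesgue integral over $(u_i)_{i\ne j}$ in a bounded box. Call $i\ne j$ a \emph{twin} if $w_i=w_j$, and let $n$ be the number of twins. For a twin, $A_i$ depends only on $\eta$. Put
\[
R=\{\eta\in\R^{m-1}:A_i(\eta)\ge0\text{ for all twins }i\}.
\]
Let $B$ be a closed ball, with center $\eta_0$ and radius $a$, that contains the projection of $2Q$ on the $\eta$ coordinates. Let $B^+$ be the concentric closed ball of radius $a+1$.

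The vector $\gamma^\circ=2w_j-(1,\dots,1)'$ satisfies $(w_j-w_i)'\gamma^\circ\ge1$ whenever $w_i\ne w_j$. So there is a fixed unit ball, centered at a large multiple of $\gamma^\circ$, such that $A_i>0$ for all these $i$ when $\gamma$ is in that ball and $\eta\in B^+$. The Lebesgue density of $\mu_0$ is bounded away from zero on bounded subsets of $\R^k$. Consequently
\begin{equation}\label{eshare}
\mu_0(C_j(x))\ge c\,|R\cap B^+| .
\end{equation}

A rich set containing $j$ contains a set $\mathcal A$ of $r$ alternatives with $w_i\ne w_j$, and one more alternative $i_0\neq j$. Thus $E$ is covered by finitely many sets of the form
\[
\{\theta\in2Q:\ \eta\in R,\ |A_i(\theta)|<C_2h\text{ for }i\in\mathcal A\cup\{i_0\}\}.
\]
The right side of \eqref{eshare} depends only on the twins. Integrating over $t_i$, $i\in\mathcal A$, with $\theta$ and all other variables fixed, therefore gives a factor $Ch^r$. If $i_0$ is not a twin, integration over $t_{i_0}$ gives a further factor $Ch$. What is left is at most $C|R\cap B|/|R\cap B^+|\le C$, so the contribution is $O(h^{r+1})$. If $i_0$ is a twin, the contribution is at most $Ch^r\mathcal J$, where
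\[
\mathcal J=\int\frac{|\{\eta\in R\cap B:A_{i_0}(\eta)<C_2h\}|}{|R\cap B^+|}\prod_{i\text{ twin}}du_i .
\]

\smallskip
\emph{Step 3: the twins.} We may restrict $\mathcal J$ to the set where $R\cap B\ne\emptyset$. There
\[
\varrho=\max_{\eta\in B^+}\ \min_{i\text{ twin}}A_i(\eta)
\]
is nonnegative, and it is attained at some $\eta^*\in R\cap B^+$. Suppose $\varepsilon=C_2h/\varrho<1$. The set $\varepsilon\eta^*+(1-\varepsilon)(R\cap B^+)$ lies in $R\cap B^+$ by convexity, and $A_{i_0}\ge C_2h$ on it. The integrand of $\mathcal J$ is then at most $1-(1-\varepsilon)^{m-1}\le(m-1)\varepsilon$. In all cases it is at most $C\min(1,h/\varrho)$.

Adding the same number to every $t_i$ adds that number to $\varrho$. So the image under $\varrho$ of Lebesgue measure on the box has a bounded density and bounded support. This gives $\mathcal J\le Ch\log(1/h)$ and proves the first claim.

In the cases where $\lambda_N=1$ we have $n\le m-1$; when $J<d$ this follows from $n\le J-r$. By the minimax theorem there are weights $\nu_i\ge0$ on the twins, summing to one, such that
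\[
\varrho=\sum_i\nu_iA_i(\eta_0)+(a+1)\Big|\sum_i\nu_i\bar u_i\Big| .
\]
Since $R\cap B\neq\emptyset$, the same expression with $a$ in place of $a+1$ is nonnegative. It follows that $|\sum_i\nu_i\bar u_i|\le\varrho$ and $|\sum_i\nu_iA_i(\eta_0)|\le C\varrho$, and hence $|\sum_i\nu_iu_i|\le C\varrho$. Some $\nu_i$ is at least $1/n$. The corresponding vector $u_i\in\R^m$ lies within $C\varrho$ of the span of the other $n-1$ vectors, and this span has codimension at least two. The part of the domain of integration where $\varrho\le t$ thus has measure $O(t^2)$. So $1/\varrho$ is integrable, and $\mathcal J\le Ch$.
\end{proof}

\subsection{Proofs of the Negative Results}

\begin{proof}[\textbf{Proof of Theorem \ref{tnon}}]
Let $g$ be a nonzero real function on $\R^k$ whose Fourier transform is smooth and supported in $D\cup(-D)$. It is real analytic, so it vanishes on no open set. It is a Schwartz function, so it defines a smooth function on $\Sd$ that is zero outside $H^+$. If $S$ is not rich, $\hat g$ vanishes on the hyperplane $v_S^\perp$, so $g$ integrates to zero along every line parallel to $v_S$. Therefore, in the notation of the proof of Lemma \ref{linfo},
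\begin{equation}\label{ezero}
\int g\prod_{i\in S\setminus\{j\}}\I\{A_i\ge0\}\,d\theta=0\quad\text{for every $S\ni j$ that is not rich.}
\end{equation}

(i) If $J\le r$, the set of all alternatives is not rich, and \eqref{ezero} says that $g$ is invisible.

(ii) Extend the function from $H^+$ to the sphere by $g(-b)=(-1)^rg(b)$. For almost every menu, its integral over the cell of $j$ is
\[
\int g\,\Big[\prod_{i\ne j}\I\{A_i\ge0\}+(-1)^r\prod_{i\neq j}\big(1-\I\{A_i\ge0\}\big)\Big]d\theta .
\]
Expand the bracket. The product of all $r+1$ indicators has coefficient $1+(-1)^r(-1)^{r+1}=0$. Every other term has at most $r$ indicators and contributes zero by \eqref{ezero}.

(iii) Take a point $b$ of the open set with $b_d\neq0$; we may assume $b_d>0$. There is a small cube about $b$, inside the open set, such that for every $x\in\cX$ the alternatives that are optimal somewhere in the cube do not form a spanning set. Otherwise, shrinking the cube and using the compactness of $\cX$, we would find $b\in\cM$. For each of the finitely many proper subspaces of $\R^r$ in the proof of Lemma \ref{lblind}, choose a unit normal $\nu$. On the cube, the indicator of each cell agrees with a function that is invariant along one of the vectors $(\nu,0)$. Let $g$ be the result of differentiating a nonzero smooth function supported in the cube once along each of these vectors. Then $g$ integrates to zero over every cell. It is not identically zero, since its Fourier transform is a nonzero polynomial times a nonzero entire function.
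\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tlow}}]
For signs $e\in\{-1,1\}^\Lambda$ put
\[
g^e=\epsilon\sum_{\xi\in\Lambda}e_\xi g_\xi,\qquad\epsilon=c_0\,\ell^{-s}M^{-1/2}.
\]
This is $\kappa$ times a periodic trigonometric polynomial with frequencies $O(\ell)$. By the Leibniz rule and interpolation, its $\mathrm H^s$ norm is at most $C\epsilon M^{1/2}\ell^s=Cc_0$. So for small $c_0$, $f_0+g^e$ satisfies the norm bounds in the definition of $\cF(s,L)$. It integrates to one and equals $f_0$ outside $K$.

Draw the signs independently and uniformly. Hoeffding's inequality on a grid with polynomially many points, together with the bound $C\epsilon M\ell$ on the gradient, shows that
\[
\sup|g^e|\le C\ell^{-s}\sqrt{\log\ell}
\]
with probability at least $3/4$. For large $\ell$ this makes $f_0+g^e$ nonnegative. Since $\mathcal I$ is a quadratic form, the mean of $\mathcal I(g^e)$ is $\epsilon^2\sum_\xi\mathcal I(g_\xi)$. With probability at least $3/4$, $\mathcal I(g^e)$ is at most four times this mean. At least half of all sign vectors therefore have both properties.

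A Hamming ball of radius $M/4$ contains at most a fraction $\exp(-M/8)$ of all sign vectors. We can thus select $\frac12\exp(M/8)$ or more vectors that have both properties and differ pairwise in at least $M/4$ places. By orthogonality on $Q$, the squared $\mathrm L^2(K)$ distance between any two of the resulting densities is at least $c\epsilon^2M\ge c\ell^{-2s}$.

Take $\ell=C_3(N\lambda_N)^{1/(2s+2k+r+1)}$. The Kullback--Leibler divergence of the law of the sample under $f_0+g^e$ from its law under $f_0$ is at most $N\mathcal I(g^e)$. By Lemma \ref{linfo}, for large $N$,
\[
N\mathcal I(g^e)\le CN\lambda_N\,\ell^{-2s-k-r-1}\le M/32
\]
if $C_3$ is large enough. By Fano's inequality, any procedure for selecting among these densities errs, for one of them, with probability at least $1-(M/32+\log2)/(M/8-\log2)$. This exceeds $1/2$ for large $N$. Hence $\mathcal R_N\ge c\ell^{-2s}$, and $2k+r+1=2d-1+r$.
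\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tlog}}]
We first show that $Q$ and $\xi^*$ can be chosen with the following property.
\begin{itemize}
\item[($*$)] For every $x\in\cX$, the indicator of each cell agrees on $2Q$ with the indicator of a set that is invariant along a unit vector $v$ with $v'\xi^*\ge c$.
\end{itemize}
If the set of all alternatives is never rich, this is Lemma \ref{lblind}. That covers case (i), and also case (ii) when the alternatives are not spanning.

Otherwise we are in case (ii). Label the alternatives and define $u$ as in \eqref{eu}. The hypothesis on $b$ is an open condition, so we may assume $b_d>0$ and center $Q$ at $b$. The menus in $\cX$ at which $b$ is indifferent among all alternatives form a compact convex set. On it $u\ne0$ and $u'b_Z=0$, so $\bar u\ne0$. Since $\bar u$ is linear in $z$, there is a unit vector $e\in\R^{m-1}$ with $e'\bar u\ge2c$ on this set. By compactness, if $Q$ is small, $e'\bar u\ge c$ at every menu for which each alternative is optimal somewhere in $2Q$.

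At such a menu the differences $\bar x_i-\bar x_j$ span $\{(\zeta,\Gamma\zeta+\tau\bar u):\zeta\in\R^r,\tau\in\R\}$, with $\Gamma$ bounded. As $m\ge3$, we can take $\xi_2$ orthogonal to $e$ in Lemma \ref{lblind}. Suppose a point of the span is within distance one of $\xi^*$. Then $\zeta$ is bounded, the inner product with $e$ shows that $\tau$ is bounded, and so $|\xi_2|$ is bounded. None of these bounds depends on $\xi_2$. For $\xi_2$ long enough the distance therefore exceeds one, and projecting $\xi^*$ on the orthogonal complement of the span gives $v$. At any other menu, the alternatives that are optimal somewhere in $2Q$ form a set that is not rich, and Lemma \ref{lblind} applies. This proves ($*$).

We now use Ehrenpreis's cutoff functions. Let $\rho$ be an even smooth probability density on $\R^k$, supported in the ball of radius $\delta/4$. Let $\kappa_n$ be the convolution of $\I_{(3/2)Q}$ with $n$ copies of $n^k\rho(n\,\cdot)$. It is symmetric about $\theta_0$, equals one on $Q$ and is supported in $2Q$. Placing one derivative on each factor shows that its directional derivatives of order $i\le n$ are bounded by $(Cn)^i$. Put
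\[
g(\theta)=\kappa_n(\theta)\sin\big(\ell\,\xi^{*\prime}(\theta-\theta_0)\big),\qquad\ell=C_4n .
\]
By ($*$) and $n$ integrations by parts along $v$, the integral of $g$ over any cell has absolute value at most $C(Cn/\ell)^n$. This is at most $C\exp(-n)$ if $C_4$ is large.

The function $g$ integrates to zero, its $\mathrm H^s$ norm is $O(\ell^s)$, and its $\mathrm L^2(Q)$ norm is bounded away from zero. For small $c_0$ and large $n$, the function $f_1=f_0+c_0\ell^{-s}g$ is therefore an admissible density, at distance at least $c\ell^{-s}$ from $f_0$ in $\mathrm L^2(K)$. The total variation distance between the two laws of the sample is at most $CN\exp(-n)$, which tends to zero for $n=\lceil2\log N\rceil$. Le Cam's two-point bound gives $\mathcal R_N\ge c(\log N)^{-2s}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} Allen, R., and J. Rehbeck (2020): ``Identification of Random Coefficient Latent Utility Models,'' arXiv:2003.00276.
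\bibitem{ADT} Anderson, S. P., A. de Palma, and J.-F. Thisse (1989): ``Demand for Differentiated Products, Discrete Choice Models, and the Characteristics Approach,'' \emph{Review of Economic Studies}, 56.
\bibitem{AB} Arellano, M., and S. Bonhomme (2012): ``Identifying Distributional Characteristics in Random Coefficients Panel Data Models,'' \emph{Review of Economic Studies}, 79.
\bibitem{BH} Berry, S. T., and P. A. Haile (2009): ``Nonparametric Identification of Multinomial Choice Demand Models with Heterogeneous Consumers,'' NBER Working Paper 15276.
\bibitem{BP} Berry, S., and A. Pakes (2007): ``The Pure Characteristics Demand Model,'' \emph{International Economic Review}, 48.
\bibitem{BoP} Botosaru, I., and J. L. Powell (2026): ``Correlated Random Coefficient Distributions in Linear Panel Models,'' arXiv:2605.21367.
\bibitem{Ch} Chamberlain, G. (1992): ``Efficiency Bounds for Semiparametric Regression,'' \emph{Econometrica}, 60.
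\bibitem{Do} Donoho, D. L. (1994): ``Statistical Estimation and Optimal Recovery,'' \emph{Annals of Statistics}, 22.
\bibitem{DHK} Dunker, F., S. Hoderlein, and H. Kaido (2022): ``Nonparametric Identification of Random Coefficients in Endogenous and Heterogeneous Aggregate Demand Models,'' arXiv:2201.06140.
\bibitem{Fox} Fox, J. T. (2021): ``A Note on Nonparametric Identification of Distributions of Random Coefficients in Multinomial Choice Models,'' \emph{Annals of Economics and Statistics}.
\bibitem{FKRB} Fox, J. T., K. Kim, S. P. Ryan, and P. Bajari (2012): ``The Random Coefficients Logit Model Is Identified,'' \emph{Journal of Econometrics}, 166.
\bibitem{GG} Gaillac, C., and E. Gautier (2021): ``Nonparametric Classes for Identification in Random Coefficients Models When Regressors Have Limited Variation,'' arXiv:2105.11720.
\bibitem{GK} Gautier, E., and Y. Kitamura (2013): ``Nonparametric Estimation in Random Coefficients Binary Choice Models,'' \emph{Econometrica}, 81; arXiv:0907.2451.
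\bibitem{GL} Gautier, E., and E. Le Pennec (2018): ``Adaptive Estimation in the Nonparametric Random Coefficients Binary Choice Model by Needlet Thresholding,'' \emph{Electronic Journal of Statistics}, 12.
\bibitem{Ge} Ge, L., D. Halpern, G. Kehne, and Y. Vorobeychik (2026): ``Linear Social Choice with Few Queries: A Moment-Based Approach,'' arXiv:2603.19510.
\bibitem{GP} Gul, F., and W. Pesendorfer (2006): ``Random Expected Utility,'' \emph{Econometrica}, 74.
\bibitem{HH} Hermann, P., and H. Holzmann (2021): ``Bounded Support in Linear Random Coefficient Models: Identification and Variable Selection,'' arXiv:2107.03245.
\bibitem{HMZ} Hirshberg, D. A., A. Maleki, and J. R. Zubizarreta (2019): ``Minimax Linear Estimation of the Retargeted Mean,'' arXiv:1901.10296.
\bibitem{HW} Hirshberg, D. A., and S. Wager (2021): ``Augmented Minimax Linear Estimation,'' \emph{Annals of Statistics}, 49.
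\bibitem{IT} Ichimura, H., and T. S. Thompson (1998): ``Maximum Likelihood Estimation of a Binary Choice Model with Random Coefficients of Unknown Distribution,'' \emph{Journal of Econometrics}, 86.
\bibitem{Ka} Kashaev, N. (2018): ``Identification and Estimation of Multinomial Choice Models with Latent Special Covariates,'' arXiv:1811.05555.
\bibitem{Ma} Masten, M. A. (2018): ``Random Coefficients on Endogenous Variables in Simultaneous Equations Models,'' \emph{Review of Economic Studies}, 85.
\bibitem{Qu} Quinto, E. T. (1993): ``Singularities of the X-Ray Transform and Limited Data Tomography in $\R^2$ and $\R^3$,'' \emph{SIAM Journal on Mathematical Analysis}, 24.
\bibitem{Ru} Rubin, B. (1999): ``Inversion and Characterization of the Hemispherical Transform,'' \emph{Journal d'Analyse Math\'ematique}, 77.
\end{thebibliography}

\end{document}
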